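# Warnaar's generalized triple product identity in arbitrary rank, and at the ${}_1\psi_1$ and ${}_6\psi_6$ levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warnaar wrote the sum of two partial theta functions as an infinite product times a single series, generalizing Jacobi's triple product. We show that his identity is a limiting rank-one case of an identity for one-row Macdonald polynomials of types $C_m$ and $D_m$. The new identity has arbitrary rank and two further free parameters, and its right side is still a single series with a fully factored summand. It adds a free parameter to Warnaar's four infinite families of lost notebook identities. We also prove identities that stand to Ramanujan's ${}_1\psi_1$ sum and Bailey's ${}_6\psi_6$ sum as Warnaar's identity stands to the triple product.

## 1. Introduction

Throughout, $0<|q|<1$. We write $(a)_n=(a;q)_n$, $(a,b,\dots)_n=(a)_n(b)_n\cdots$ and $(az^{\pm})_n=(az,a/z)_n$. Parameters are generic, so that no denominator vanishes. Removable singularities are filled in by continuity. For example, $\tau^r(1/\tau)_r$ equals $(-1)^rq^{\binom r2}$ at $\tau=0$.

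### 1.1 Known results

The key theorem of Warnaar's paper [W, Theorem 1.5] is

$$
1+\sum_{r\ge1}(-1)^rq^{\binom r2}(a^r+b^r)=(q,a,b)_\infty\sum_{n\ge0}\frac{(ab/q)_{2n}\,q^n}{(q,a,b,ab)_n}. \tag{1}
$$

At $ab=q$ only the term $n=0$ survives, and (1) becomes the triple product identity.

From (1) Warnaar derived four infinite families [W, Theorems 1.1–1.4], each starting with an identity from Ramanujan's lost notebook. For $k\ge1$ put $\kappa=2k+1$, $N_j=n_j+\dots+n_{k-1}$ and

$$
\beta^{(k)}_n=\sum_{n_1,\dots,n_{k-1}\ge0}\frac{q^{N_1^2+\dots+N_{k-1}^2+N_1+\dots+N_{k-1}}}{(q)_{n-N_1}(q)_{n_1}\cdots(q)_{n_{k-1}}}.
$$

His Theorem 1.1, before the terms are grouped by $i$ modulo $\kappa$, reads

$$
\sum_{n\ge0}\frac{(q)_{2n}q^n\beta_n^{(k)}}{(a)_{n+1}(q/a)_n}
=\sum_{r\ge0}a^rq^{kr(r+1)}-\sum_{i\ge1}(-a)^iq^{\binom i2}\frac{(q^i,q^{\kappa-i},q^\kappa;q^\kappa)_\infty}{(q,a,q/a)_\infty}. \tag{2}
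$$

The strongest related results known to me are the following.

- Schilling and Warnaar [SW] found a companion of (1) for the difference of two partial theta functions. Andrews and Warnaar [AW] found one for their product.
- Berkovich [Be] showed that the difference formula is equivalent to (1). He also showed that the product formula is a limit of the Gasper–Rahman formula for a product of two ${}_2\phi_1$ series.
- Ma [Ma] treated these identities by coefficient extraction. Wang and Ma [WM] and Wei [Wei] placed them in families indexed by integers.
- Sun [Sun] inserted a factor $(c,d)_n$ into the Andrews–Warnaar series and expressed the result through double series.
- Lovejoy [Lo] and Kim and Lovejoy [KL] obtained further Ramanujan-type identities from Bailey pairs.
- In 2026, Chen [Ch] gave a new proof of (1), and Su [Su] gave integer-parameter extensions of several of Ramanujan's identities.

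### 1.2 Arbitrary rank

Let $z=(z_1,\dots,z_m)$. Let $P_r(z)=P_r(z;q,t,T)$ be the monic Macdonald polynomial of type $C_m$ indexed by the one-row partition $(r)$. This is the monic Koornwinder polynomial with parameters $(\pm T^{1/2},\pm(qT)^{1/2};q,t)$. The case $T=1$ is type $D_m$. Formula (17) below gives $P_r$ explicitly.

**Theorem 1.** Let $m\ge1$. Suppose that $|qTt^{m-1}|$, $|tu^2|$ and all $|uz_i^{\pm1}|$ are less than $1$. Then

$$
\begin{aligned}
&\sum_{r\ge0}\frac{(t,\,qTt^{m-1})_r}{(q,\,qT^2t^{m-2})_r}\,u^rP_r(z)
=\frac{(qTt^{m-1},\,Tu^2)_\infty}{(qT^2t^{m-2},\,tu^2)_\infty}\prod_{i=1}^m\frac{(tuz_i^\pm)_\infty}{(uz_i^\pm)_\infty}\\
&\quad\times\sum_{n\ge0}\frac{1-tu^2q^{2n-1}}{1-tu^2/q}\,
\frac{(tu^2/q,\,T/t)_n}{(q,\,t^2u^2/T)_n}\,
\frac{(t^2u^2/(qT))_{2n}}{(Tu^2)_{2n}}\,(qTt^{m-1})^n
\prod_{i=1}^m\frac{(uz_i^\pm)_n}{(tuz_i^\pm)_n}.
\end{aligned} \tag{3}
$$

The characteristic feature of (1) persists in every rank: when $t^2u^2=qT$, the last sum equals $1$ and the right side is a product.

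In rank one, Theorem 1 adds two continuous parameters to (1). Put

$$
R_r(a,b;T)=\frac{1-Tq^r}{1-T}\sum_{i+j=r}\frac{(T)_i(T)_j}{(q)_i(q)_j}a^ib^j .
$$

Then $R_0=1$, and $R_r(a,b;1)=a^r+b^r$ for $r\ge1$.

**Corollary 2.** If $|qT|,|\tau a|,|\tau b|,|\tau ab|<1$, then

$$
\begin{aligned}
\sum_{r\ge0}\frac{\tau^r(1/\tau)_r}{(qT^2\tau)_r}R_r(a,b;T)
&=\frac{(qT,\,a,\,b,\,T\tau^2ab)_\infty}{(qT^2\tau,\,\tau a,\,\tau b,\,\tau ab)_\infty}\\
&\quad\times\sum_{n\ge0}\frac{1-\tau abq^{2n-1}}{1-\tau ab/q}\,
\frac{(\tau ab/q,\,T\tau,\,\tau a,\,\tau b)_n}{(q,\,ab/T,\,a,\,b)_n}\,
\frac{(ab/(qT))_{2n}}{(T\tau^2ab)_{2n}}(qT)^n .
\end{aligned} \tag{4}
$$

The case $T=1$, $\tau=0$ is (1), term by term.

Setting only $\tau=0$ gives a partial theta identity with a free parameter:

$$
\sum_{r\ge0}(-1)^rq^{\binom r2}R_r(a,b;T)=(qT,a,b)_\infty\sum_{n\ge0}\frac{(ab/(qT))_{2n}(qT)^n}{(q,a,b,ab/T)_n}.
$$

### 1.3 The lost notebook families

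Define

$$
\vartheta_\tau(a)=\sum_{i\ge0}\frac{\tau^i(1/\tau)_i}{(q\tau)_i}a^i,\qquad
\Pi_\tau(a)=\frac{(q,q\tau^2,a,q/a)_\infty}{(q\tau,q\tau,\tau a,q\tau/a)_\infty}.
$$

The relation $(1-\tau a)\vartheta_\tau(a)=1-\tau+(\tau-a)\vartheta_\tau(qa)$ continues $\vartheta_\tau$ meromorphically to $\mathbb C$.

**Theorem 3.** Let $(f_r)_{r\ge0}$ satisfy $|f_r|^{1/r}\to0$. Put $f_{-r-1}=f_r$ and

$$
\beta_j=\sum_{r=0}^j\frac{(-1)^rq^{\binom r2}(1-q^{2r+1})f_r}{(q)_{j-r}(q)_{j+r+1}}.
$$

Then

$$
\begin{aligned}
&\sum_{n\ge0}\frac{(1-\tau q^{2n+1})(q)_{2n}q^n}{(q\tau^2)_{2n+1}}\,
\frac{(\tau a)_{n+1}(q\tau/a)_n}{(a)_{n+1}(q/a)_n}
\sum_{j=0}^n(-\tau)^{n-j}q^{\binom{n-j}2}\frac{(q\tau)_{n+j}}{(q)_{n-j}}\beta_j\\
&\qquad=\sum_{r\ge0}f_r\prod_{i=1}^r\frac{a-\tau q^i}{1-\tau aq^{-i}}
-\frac1{\Pi_\tau(a)}\sum_{r\in\mathbb Z}(-1)^rq^{\binom{r+1}2}f_r\,\vartheta_\tau(aq^{-r}).
\end{aligned} \tag{5}
$$

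At $\tau=0$ this is [W, Proposition 3.1]. Theorems 1.1–1.4 of [W] come from sequences $f_r$ of Gaussian decay, so each of them acquires the free parameter $\tau$.

For example, take $f_r=q^{kr(r+1)}$, so that $\beta_j=\beta_j^{(k)}$ by [W, §4]. When $\tau=q^N$ with $N$ a nonnegative integer, $\vartheta_\tau$ is a polynomial. The triple product identity then turns the last sum in (5) into

$$
\sum_{i=1}^N(-a)^iq^{\binom i2}\frac{(q)_N^2}{(q)_{N-i}(q)_{N+i}}\,(q^i,q^{\kappa-i},q^\kappa;q^\kappa)_\infty .
$$

This gives a doubly infinite family indexed by $k$ and $N$. Its member $N=\infty$, that is $\tau=0$, is (2).

### 1.4 The ${}_1\psi_1$ and ${}_6\psi_6$ levels

The two halves of the left side of (1) can also be deformed independently.

**Theorem 4.** If $|\sigma a|,|\tau b|,|q\sigma\tau|<1$, then

$$
1+\sum_{r\ge1}\frac{(1/\sigma)_r}{(q\tau)_r}(\sigma a)^r+\sum_{r\ge1}\frac{(1/\tau)_r}{(q\sigma)_r}(\tau b)^r
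=\frac{(q,q\sigma\tau,a,b)_\infty}{(q\sigma,q\tau,\sigma a,\tau b)_\infty}\sum_{N\ge0}\frac{1-ab/q}{1-abq^{N-1}}\,C_Nq^N, \tag{6}
$$

where

$$
C_N=\sum_{k+l=N}\frac{(\tau,\sigma a)_k}{(q,a)_k}\,\frac{(1/\tau,b/\sigma)_l}{(q,b)_l}(\sigma\tau)^l .
$$

The case $\sigma=\tau=0$ is (1), term by term. The case $ab=q$ is the full ${}_1\psi_1$ summation of Ramanujan.

For the last theorem, let $|abcd|<|q|$ and define

$$
F(x)=\Bigl(1-\frac{abcd}q\Bigr)\sum_{k\ge0}xq^{-k}(1-x^2q^{2k+1})\prod_{e=a,b,c,d}\frac{e^k(qx/e)_k}{(ex)_{k+1}} . \tag{7}
$$

This is one half of a very-well-poised ${}_6\psi_6$ series. We use the Jackson integral without its factor $1-q$:

$$
\int_a^xg(u)\,Du=\sum_{k\ge0}q^k\bigl(xg(xq^k)-ag(aq^k)\bigr).
$$

**Theorem 5.** For independent variables $x$ and $y$,

$$
\frac{F(x)-F(y)}{x-y}=\frac{1-xy}{xy}\,\frac{(ab,ac,ad,bc,bd)_\infty}{(abcd,ax^\pm,by^\pm)_\infty}
\int_a^x\!\!\int_b^y\frac{(qux^\pm,qvy^\pm,cduv)_\infty}{(cu,du,cv,dv,uv)_\infty}\,Dv\,Du . \tag{8}
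$$

At $xy=1$ only the term $(u,v)=(x,y)$ survives, and (8) becomes Bailey's ${}_6\psi_6$ summation.

For example, let $Q(x)=\sum_{k\ge0}(-1)^kq^{k(3k+1)/2}x^{3k}(1-x^2q^{2k+1})$. The case $a=b=d=0$, $c=1$ of (8) is

$$
\frac{x(1-y)Q(x)-y(1-x)Q(y)}{x-y}=\frac{(q,q,qx^2,qy^2)_\infty}{(qx,qy,qxy)_\infty}\sum_{k,l\ge0}\frac{(x)_k(y)_l(xy)_{k+l}\,q^{k+l}}{(q,qx^2)_k(q,qy^2)_l}.
$$

At $xy=1$ this is the quintuple product identity.

### 1.5 What is new

As far as I know, (3)–(6) and (8) are new. I know [Ma], which also discusses the ${}_1\psi_1$ sum, only through its description in [WM].

Identities (3), (4) and (6) contain (1), and (5) contains (2). Identity (8) is an analogue of (1) rather than a termwise extension. For $m\ge2$ the hypothesis of Theorem 1 excludes the limit $t\to\infty$ at fixed $T$. The higher-rank series are therefore of ${}_1\psi_1$ type and do not have Gaussian coefficients.

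## 2. Results used

We omit the base $q$ from the ${}_r\phi_s$ notation. The following are [GR, (I.11), (II.3), (II.7), (II.12), (II.21), (III.2), (III.3)].

$$
\frac{(a)_{N-n}}{(b)_{N-n}}=\frac{(a)_N}{(b)_N}\frac{(q^{1-N}/b)_n}{(q^{1-N}/a)_n}\Bigl(\frac ba\Bigr)^n, \tag{9}
$$

$$
\sum_{n\ge0}\frac{(a)_n}{(q)_n}w^n=\frac{(aw)_\infty}{(w)_\infty}\qquad(|w|<1), \tag{10}
$$

$$
{}_2\phi_1(a,q^{-N};c;cq^N/a)=\frac{(c/a)_N}{(c)_N}, \tag{11}
$$

$$
{}_3\phi_2(a,b,q^{-N};c,abq^{1-N}/c;q)=\frac{(c/a,c/b)_N}{(c,c/(ab))_N}, \tag{12}
$$

$$
\sum_{n=0}^N\frac{1-aq^{2n}}{1-a}\frac{(a,b,c,q^{-N})_n}{(q,aq/b,aq/c,aq^{N+1})_n}\Bigl(\frac{aq^{N+1}}{bc}\Bigr)^n=\frac{(aq,aq/(bc))_N}{(aq/b,aq/c)_N}, \tag{13}
$$

$$
\begin{aligned}
{}_2\phi_1(a,b;c;w)&=\frac{(c/b,bw)_\infty}{(c,w)_\infty}\,{}_2\phi_1(abw/c,b;bw;c/b)\\
&=\frac{(abw/c)_\infty}{(w)_\infty}\,{}_2\phi_1(c/a,c/b;c;abw/c).
\end{aligned} \tag{14}
$$

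Each equality in (14) holds where its two series converge.

For $|a|,|b|,|c|,|d|<1$, the Askey–Wilson integral [GR, §6.1] is

$$
\frac{(q)_\infty}2\oint_{|z|=1}\frac{(z^2,z^{-2})_\infty}{(az^\pm,bz^\pm,cz^\pm,dz^\pm)_\infty}\frac{\mathrm dz}{2\pi iz}
=M(a,b,c,d):=\frac{(abcd)_\infty}{(ab,ac,ad,bc,bd,cd)_\infty}. \tag{15}
$$

Finally, define Laurent polynomials $G_s=G_s(z)$ by

$$
G(u)=\prod_{i=1}^m\frac{(tuz_i^\pm)_\infty}{(uz_i^\pm)_\infty}=\sum_{s\ge0}G_su^s . \tag{16}
$$

Lassalle [La] conjectured, and Hoshino, Noumi and Shiraishi proved [HNS, §5.2, with their $b=T$], that

$$
\frac{(t)_r}{(q)_r}P_r(z)=\sum_{j=0}^{\lfloor r/2\rfloor}G_{r-2j}\,
\frac{(T/t,\;t^{-m}q^{-r})_j}{(q,\;t^{1-m}q^{1-r}/T)_j}\,
\frac{1-t^{-m}q^{2j-r}}{1-t^{-m}q^{-r}}\Bigl(\frac{t^2}{qT}\Bigr)^j . \tag{17}
$$

For $m=1$, $P_r$ is the monic continuous $q$-ultraspherical polynomial

$$
P_r(z)=\frac{(q)_r}{(T)_r}\sum_{i+j=r}\frac{(T)_i(T)_j}{(q)_i(q)_j}z^{i-j}, \tag{18}
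$$

and (17) is Rogers's connection formula [GR, §7.6].

## 3. A symmetry lemma

Fix a generic $\mu$ and put

$$
\rho(x)=\frac{(q\mu^2x)_\infty}{(q\mu x)_\infty},\qquad
w_n(x)=\frac{(\mu,\mu x)_n}{(q,qx)_n}\frac{(x)_{2n}}{(\mu x)_{2n}},
$$

$$
H(x,y)=\sum_{n\ge0}w_n(x)\,\rho(xq^{2n})\,(q\mu y)^n .
$$

For $n\ge1$,

$$
w_n(x)\rho(xq^{2n})=\frac{(\mu)_n}{(q)_n}(1-x)(xq^{n+1})_{n-1}(1-\mu xq^{2n})\frac{(\mu^2xq^{2n+1})_\infty}{(\mu xq^n)_\infty}. \tag{19}
$$

These functions are holomorphic in the disc $|q\mu x|<1$. On its compact subsets they are bounded uniformly in $n$. Hence $H$ is holomorphic on the bidisc $|q\mu x|,|q\mu y|<1$.

**Lemma 6.** On this bidisc, $H(x,y)=H(y,x)$.

The proof combines Heine's transformation with a case of Bressoud's matrix inverse [Br]. Related quadratic very-well-poised series occur in [LSW].

*Proof.* It suffices to prove the identity in $\mathbb C[[x,y]]$. Put

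$$
v_j(x)=\frac{(1/\mu,x)_j}{(q,q\mu x)_j}\mu^j .
$$

*Step 1: an inversion.* We claim that

$$
\sum_{n=0}^Nw_n(x)\,v_{N-n}(xq^{2n})=\delta_{N,0}. \tag{20}
$$

Indeed,

$$
v_{N-n}(xq^{2n})=\mu^{N-n}\frac{(1/\mu)_{N-n}}{(q)_{N-n}}\,\frac{(x)_{N+n}}{(x)_{2n}}\,\frac{(q\mu x)_{2n}}{(q\mu x)_{N+n}} .
$$

By (9), the left side of (20) therefore equals

$$
v_N(x)\sum_{n=0}^N\frac{1-\mu xq^{2n}}{1-\mu x}\,\frac{(\mu x,\mu,xq^N,q^{-N})_n}{(q,qx,\mu q^{1-N},\mu xq^{N+1})_n}\,q^n .
$$

Apply (13) with $(a,b,c)=(\mu x,\mu,xq^N)$. The result contains the factor $(q^{1-N})_N$, which vanishes for $N\ge1$. This proves (20).

*Step 2: a symmetric kernel.* Let

$$
K(x,y)=\rho(x)\sum_{j\ge0}v_j(y)(q\mu x)^j=\rho(x)\,{}_2\phi_1(y,1/\mu;q\mu y;q\mu^2x).
$$

The first transformation in (14) gives

$$
{}_2\phi_1(y,1/\mu;q\mu y;q\mu^2x)=\frac{\rho(y)}{\rho(x)}\,{}_2\phi_1(x,1/\mu;q\mu x;q\mu^2y).
$$

Thus $K(x,y)=K(y,x)$.

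*Step 3: two commuting operators.* On $\mathbb C[[x,y]]$ define

$$
(\mathcal Af)(x,y)=\sum_{n\ge0}w_n(x)(q\mu y)^nf(xq^{2n},y),
$$

$$
(\mathcal Bf)(x,y)=\sum_{j\ge0}w_j(y)(q\mu x)^jf(x,yq^{2j}).
$$

They commute, because both $\mathcal{AB}f$ and $\mathcal{BA}f$ equal

$$
\sum_{n,j\ge0}q^{2nj}\,w_n(x)w_j(y)\,(q\mu y)^n(q\mu x)^j\,f(xq^{2n},yq^{2j}).
$$

By (20), $\mathcal BK=\rho(x)$. Since $K$ is symmetric, also $\mathcal AK=\rho(y)$. Hence

$$
H(x,y)=\mathcal A[\rho(x)]=\mathcal{AB}K=\mathcal{BA}K=\mathcal B[\rho(y)]=H(y,x).\qquad\square
$$

## 4. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Put

$$
\mu=T/t,\qquad Y=t^m,\qquad x=t^2u^2/(qT).
$$

Then $q\mu x=tu^2$ and $q\mu Y=qTt^{m-1}$. By hypothesis, $(x,Yq^s)$ lies in the bidisc of Lemma 6 for every $s\ge0$.

In (17) write $r=s+2j$ and $y=Yq^s$. The coefficient of $G_s$ is

$$
\frac{(\mu,\,q^{-2j}/y)_j}{(q,\,q^{1-2j}/(\mu y))_j}\,\frac{1-1/y}{1-q^{-2j}/y}\Bigl(\frac t{q\mu}\Bigr)^j .
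$$

Reversing the two products that involve $y$ turns this into

$$
t^j\,\frac{(\mu,\,yq^{j+1})_j}{(q,\,\mu yq^j)_j}\,\frac{1-y}{1-yq^{2j}}=t^jw_j(y).
$$

Also,

$$
\frac{(qTt^{m-1})_r}{(qT^2t^{m-2})_r}=\frac{\rho(Yq^r)}{\rho(Y)}.
$$

Let $L$ be the left side of (3). Using Lemma 6 in the third line, we obtain

$$
\begin{aligned}
\rho(Y)L&=\sum_{s,j\ge0}G_su^s\,w_j(Yq^s)\,\rho(Yq^{s+2j})\,(tu^2)^j\\
&=\sum_{s\ge0}G_su^s\,H(Yq^s,x)\\
&=\sum_{s\ge0}G_su^s\,H(x,Yq^s)\\
&=\sum_{n\ge0}w_n(x)\,\rho(xq^{2n})\,(q\mu Y)^n\,G(uq^n).
\end{aligned}
$$

Both double series converge absolutely. This follows from the uniform bound after (19) and from $\sum_s|G_su^s|<\infty$, which holds because all $|uz_i^{\pm1}|<1$.

Finally, substitute

$$
w_n(x)\rho(xq^{2n})=\rho(x)\,\frac{1-\mu xq^{2n}}{1-\mu x}\,\frac{(\mu,\mu x)_n}{(q,qx)_n}\,\frac{(x)_{2n}}{(q\mu^2x)_{2n}}
$$

and

$$
G(uq^n)=G(u)\prod_{i=1}^m\frac{(uz_i^\pm)_n}{(tuz_i^\pm)_n}.
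$$

Since $\mu x=tu^2/q$ and $q\mu^2x=Tu^2$, the result is (3). $\square$

*Proof of Corollary 2.* In (3) take $m=1$, $t=1/\tau$, $a=tuz$ and $b=tu/z$. Then $u^2=\tau^2ab$. By (18),

$$
\frac{(qT)_r}{(q)_r}u^rP_r(z)=\tau^rR_r(a,b;T).
$$

This gives (4) for generic $T$ and $\tau$.

Now $\tau^r(1/\tau)_r=\prod_{i=0}^{r-1}(\tau-q^i)$, and $R_r$ is a polynomial in $T$ of size $O\bigl((r+1)\max(|a|,|b|)^r\bigr)$. So the left side converges locally uniformly near $\tau=0$ and near $T=1$. The same holds for the right side, whose terms are $(qT)^n$ times a locally uniformly bounded factor. These values may therefore be substituted. $\square$

## 5. Proof of Theorem 3

We follow Warnaar's argument in [W, §3], with (4) in place of (1).

For $T=1$ the left side of (4) is $\vartheta_\tau(a)+\vartheta_\tau(b)-1$. Both sides are meromorphic in $(a,b)\in\mathbb C^2$, so the identity holds without size restrictions. Its case $ab=q$ is

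$$
\vartheta_\tau(a)+\vartheta_\tau(q/a)-1=\Pi_\tau(a). \tag{21}
$$

Write

$$
\delta_n=\frac{(1-\tau q^{2n+1})(q)_{2n}q^n}{(q\tau^2)_{2n+1}}\frac{(\tau a)_{n+1}(q\tau/a)_n}{(a)_{n+1}(q/a)_n},\qquad
B_{n,r}=\frac{(\tau)_{n-r}(q\tau)_{n+r}}{(q)_{n-r}(q)_{n+r+1}} .
$$

In (4) with $T=1$, replace $(a,b)$ by $(aq^{r+1},q^{r+1}/a)$ and the summation index by $n-r$. The right side becomes

$$
\Pi_\tau(a)\,q^{-r}(1-q^{2r+1})\sum_{n\ge r}\delta_nB_{n,r}.
$$

Sums of this shape define conjugate well-poised Bailey pairs. Compare [CTW], where such a pair is built from $q$-ultraspherical polynomials.

By (21) at $aq^{-r}$, the left side becomes

$$
\Pi_\tau(aq^{-r})+\vartheta_\tau(aq^{r+1})-\vartheta_\tau(aq^{-r}).
$$

From the product formula for $\Pi_\tau$,

$$
(-1)^rq^{\binom{r+1}2}\frac{\Pi_\tau(aq^{-r})}{\Pi_\tau(a)}=\prod_{i=1}^r\frac{a-\tau q^i}{1-\tau aq^{-i}}. \tag{22}
$$

Multiply both sides of the identity by $(-1)^rq^{\binom{r+1}2}f_r/\Pi_\tau(a)$ and sum over $r\ge0$. In the terms containing $\vartheta_\tau(aq^{r+1})$, replace $r$ by $-r-1$. This shows that the right side of (5) equals

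$$
\sum_{n\ge0}\delta_n\sum_{r=0}^n(-1)^rq^{\binom r2}(1-q^{2r+1})f_r\,B_{n,r}. \tag{23}
$$

All these sums converge absolutely. Indeed, $B_{n,r}$ is bounded, $\delta_n=O(|q|^n)$, and (22) grows at most exponentially. The terms $\vartheta_\tau(aq^{-r})$ are controlled by (21) and (22).

It remains to prove

$$
B_{n,r}=\sum_{j=r}^n\frac{(-\tau)^{n-j}q^{\binom{n-j}2}(q\tau)_{n+j}}{(q)_{n-j}(q)_{j-r}(q)_{j+r+1}}. \tag{24}
$$

With $N=n-r$, the right side of (24) is

$$
\frac{(-\tau)^Nq^{\binom N2}(q\tau)_{n+r}}{(q)_N(q)_{2r+1}}\;{}_2\phi_1(\tau q^{n+r+1},q^{-N};q^{2r+2};q/\tau).
$$

By (11) the ${}_2\phi_1$ equals $(q^{1-N}/\tau)_N/(q^{2r+2})_N$. Since $(-\tau)^Nq^{\binom N2}(q^{1-N}/\tau)_N=(\tau)_N$, this proves (24). Inserting (24) into (23) gives the left side of (5). $\square$

## 6. Proof of Theorem 4

We use Heine's method of removing a ratio of $q$-shifted factorials by the $q$-binomial theorem.

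Let $S$ be the left side of (6). Take $\sigma,\tau$ generic and $a,b$ small. Put $x=a$, $y=b/q$ and

$$
c_d=\frac{\sigma^d(1/\sigma)_d}{(q\tau)_d}\qquad(d\in\mathbb Z).
$$

By (9), for $i,j\ge0$,

$$
c_{i-j}=c_i\,\frac{(q^{-i}/\tau)_j}{(\sigma q^{1-i})_j}(q\tau)^j. \tag{25}
$$

In particular $c_{-r}y^r=(1/\tau)_r(\tau b)^r/(q\sigma)_r$. Summing along diagonals gives

$$
\sum_{i,j\ge0}c_{i-j}x^iy^j=\frac S{1-xy}. \tag{26}
$$

*Step 1: a generating function.* We claim that

$$
E(x,y):=\frac{(x,\,qy,\,q\sigma\tau xy)_\infty}{(\sigma x,\,q\tau y,\,xy)_\infty}=\sum_{i,j\ge0}\frac{(q\tau)_i(q\sigma)_j}{(q)_i(q)_j}\,c_{i-j}\,x^iy^j . \tag{27}
$$

Expand the three quotients by (10) and apply (9). The coefficient of $x^iy^j$ in $E$ is

$$
\frac{\sigma^i(1/\sigma)_i\,(q\tau)^j(1/\tau)_j}{(q)_i(q)_j}\;{}_3\phi_2(q^{-i},q\sigma\tau,q^{-j};\sigma q^{1-i},\tau q^{1-j};q).
$$

By (12), the ${}_3\phi_2$ equals $(q\sigma,q^{-i}/\tau)_j/(\sigma q^{1-i},1/\tau)_j$. Now (25) gives (27).

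*Step 2: a double sum.* By (10),

$$
\frac{(q)_\infty}{(q\tau)_\infty}\sum_{k\ge0}\frac{(\tau)_k}{(q)_k}q^{k(i+1)}=\frac{(q)_i}{(q\tau)_i},
$$

and likewise with $\sigma$ in place of $\tau$. Hence (26) and (27) give

$$
\frac S{1-xy}=\frac{(q,q)_\infty}{(q\sigma,q\tau)_\infty}\sum_{k,l\ge0}\frac{(\tau)_k(\sigma)_l}{(q)_k(q)_l}q^{k+l}E(xq^k,yq^l).
$$

With $p=ab/q$, this says

$$
S=\frac{(q,q\sigma\tau,a,b)_\infty}{(q\sigma,q\tau,\sigma a,\tau b)_\infty}
\sum_{k,l\ge0}\frac{(\tau,\sigma a)_k}{(q,a)_k}\frac{(\sigma,\tau b)_l}{(q,b)_l}\,q^{k+l}\,(1-p)\frac{(q,\,\sigma\tau pq^{k+l+1})_\infty}{(q\sigma\tau,\,pq^{k+l})_\infty}. \tag{28}
$$

*Step 3: collecting terms.* For $|w|,|q\sigma\tau|<1$,

$$
\frac{(q,q\sigma\tau w)_\infty}{(q\sigma\tau,w)_\infty}=\sum_{n\ge0}\frac{(1/(\sigma\tau))_n}{(q)_n}\frac{(q\sigma\tau)^n}{1-wq^n}.
$$

To see this, expand $1/(1-wq^n)$ as a geometric series and use (10) twice.

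Insert this into (28) with $w=pq^{k+l}$, and collect the terms with $k+l+n=N$. All the series converge absolutely. We obtain (6), with $C_N$ the coefficient of $w^N$ in

$$
{}_2\phi_1(\tau,\sigma a;a;w)\cdot\frac{(w)_\infty}{(\sigma\tau w)_\infty}\,{}_2\phi_1(\sigma,\tau b;b;w).
$$

By the second transformation in (14), the factor after the dot equals ${}_2\phi_1(b/\sigma,1/\tau;b;\sigma\tau w)$. This gives the stated formula for $C_N$. Analytic continuation extends (6) to the stated domain.

*The special cases.* For $\sigma=\tau=0$, formula (11) gives

$$
C_N=\sum_{l=0}^N\frac{q^{l(l-1)}b^l}{(q,b)_l(q,a)_{N-l}}
=\frac{{}_2\phi_1(q^{1-N}/a,q^{-N};b;abq^{2N-1})}{(q,a)_N}=\frac{(abq^{N-1})_N}{(q,a,b)_N}.
$$

This convolution is the one used in [AW]. Since

$$
\frac{1-ab/q}{1-abq^{N-1}}(abq^{N-1})_N=\frac{(ab/q)_{2N}}{(ab)_N},
$$

we recover (1) term by term.

For $ab=q$ only $N=0$ contributes, and the left side of (6) is $\sum_{d\in\mathbb Z}c_da^d={}_1\psi_1(1/\sigma;q\tau;\sigma a)$. This is Ramanujan's summation. $\square$

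## 7. Proof of Theorem 5

Assume first that $a,b,c,d,x,y$ are generic and of modulus less than $1$. Put $s=abcd$ and

$$
\Delta(z)=\frac{(z^2,z^{-2})_\infty}{\prod_e(ez^\pm)_\infty},\qquad A(z)=\prod_e(1-ez),
$$

where $e$ runs over $a,b,c,d$. Let $\mathbb E$ denote integration over the unit circle against $\Delta(z)\,\mathrm dz/z$, normalized by $\mathbb E[1]=1$. Write $X=x+1/x$, $Y=y+1/y$ and $Z=z+1/z$.

*Step 1: $F(x)=\mathbb E[1/(X-Z)]$.* This identifies $F$ with an Askey–Wilson function of the second kind (compare [Ra]). We include a proof. Put

$$
V(z)=\frac{A(z)\Delta(z)}{z(1-z^2)}=\frac{(qz^2,z^{-2})_\infty}{z\prod_e(eqz,e/z)_\infty},\qquad g(z)=\frac1{(1-qxz)(1-x/z)}.
$$

Both functions are holomorphic on the annulus $1\le|z|\le1/|q|$. The involution $z\mapsto1/(qz)$ fixes $g$ and changes the sign of $V$. So the Laurent series of $Vg$ has constant term zero. Since $\Delta(z)=\Delta(1/z)$, it follows that $\mathbb E[h]=0$, where

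$$
h(z)=\frac{A(z)g(z)}{z(1-z^2)}+\frac{zA(1/z)g(1/z)}{1-z^{-2}}.
$$

The function $h$ is rational in $Z$, so its apparent simple poles at $z=\pm1$ cancel. It has simple poles at $z=x^{\pm1}$ and $z=(qx)^{\pm1}$, and $h(0)=-(1-s/q)/x$. Taking residues at $z=x$ and $z=1/(qx)$ gives

$$
x(1-qx^2)h(z)=\frac{A(x)}{(1-xz)(1-x/z)}-\frac{q^{-1}\prod_e(e-qx)}{(1-qxz)(1-qx/z)}-(1-s/q)(1-qx^2).
$$

Hence $f(x)=\mathbb E\bigl[1/((1-xz)(1-x/z))\bigr]$ satisfies

$$
f(x)=\frac{(1-s/q)(1-qx^2)}{A(x)}+\frac{\prod_e(e-qx)}{qA(x)}\,f(qx).
$$

Iterate this relation. The multiplier tends to $s/q$, which has modulus less than $1$, and $f(q^kx)\to1$. So the remainder tends to zero, and $xf(x)$ equals the series (7). Since $X-Z=(1-xz)(1-x/z)/x$, Step 1 is proved.

*Step 2: a telescoping sum.* Let $\Theta(u)=(ux^\pm)_\infty/(uz^\pm)_\infty$. Then

$$
\Theta(qu)-\Theta(u)=u\,(X-Z)\frac{(qux^\pm)_\infty}{(uz^\pm)_\infty}.
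$$

Sum this over $u=xq^k$ and over $u=aq^k$, for $k\ge0$, and subtract. Since $\Theta(x)=0$, we get

$$
\frac1{(X-Z)(az^\pm)_\infty}=\frac1{(ax^\pm)_\infty}\int_a^x\frac{(qux^\pm)_\infty}{(uz^\pm)_\infty}\,Du . \tag{29}
$$

The convergence is uniform on $|z|=1$.

*Step 3: integration.* By Step 1,

$$
\frac{F(x)-F(y)}{Y-X}=\mathbb E\Bigl[\frac1{(X-Z)(Y-Z)}\Bigr].
$$

Apply (29) to the pairs $(x,a)$ and $(y,b)$, and integrate termwise using (15). The right side becomes

$$
\frac1{(ax^\pm,by^\pm)_\infty}\int_a^x\!\!\int_b^y(qux^\pm,qvy^\pm)_\infty\frac{M(u,v,c,d)}{M(a,b,c,d)}\,Dv\,Du .
$$

Since $Y-X=(x-y)(1-xy)/(xy)$, this is (8). Both sides are meromorphic on the domain $|abcd|<|q|$, $xy\ne0$, so the other size restrictions can be dropped.

*The case $xy=1$.* On the right of (8), only the term $(u,v)=(x,y)$ has a pole that cancels the factor $1-xy$. Hence

$$
F(x)-F(1/x)=\Bigl(x-\frac1x\Bigr)\frac{(q,qx^2,q/x^2,ab,ac,ad,bc,bd,cd)_\infty}{(abcd,ax^\pm,bx^\pm,cx^\pm,dx^\pm)_\infty}.
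$$

The summand of (7) at index $-k-1$ is minus the $k$-th summand of $F(1/x)$. So the left side is (7) summed over all $k\in\mathbb Z$. This is Bailey's very-well-poised ${}_6\psi_6$ summation [GR, (II.33)], with special parameter $qx^2$ and remaining parameters $qx/a$, $qx/b$, $qx/c$, $qx/d$. $\square$
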